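# Canonical flags and wall crossing for associative submanifolds

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Joyce proposed a signed count of the associative submanifolds of a 7-manifold with a co-closed $G_2$-structure, with signs defined by a spectral flow. Along a path of $G_2$-structures, associatives appear and disappear when two of them cross and when one develops a Harvey–Lawson cone singularity. Joyce conjectured how the signs behave at these two walls. This article computes the spectral flow at both, and proves that the associatives that appear are unique and unobstructed. For the cone, this proves Joyce's conjecture, including the invariance of the count weighted by the order of the first homology. For a generic crossing, it proves the sign rule and shows that the conjectured neck size needs correcting: at distance $|t|$ from the wall, the neck has diameter of order $|t|^{1/2}$ rather than $|t|^{1/3}$.

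## 1. Introduction

Let $X$ be an oriented 7-manifold with a closed, positive 4-form $\psi$. This form determines a metric, a cross product and a 3-form $\varphi=*\psi$. Given an oriented 3-dimensional submanifold $N$ and a 4-form $\alpha$, define a normal vector field $e_N(\alpha)$ by

$$\langle e_N(\alpha),n\rangle=\alpha(e_1,e_2,e_3,n),\tag{1.1}$$

where $e_1,e_2,e_3$ is an oriented orthonormal frame for $TN$. The submanifold is *associative* when $e_N(\psi)=0$ and $\varphi|_N>0$.

This is an elliptic equation of index zero, so one can try to count its solutions. Joyce [J1] proposed to give $N$ the weight $\mathrm{Or}(N)\,I(N)$. Here $\mathrm{Or}(N)=\pm1$ is defined in Section 1a, and $I(N)$ is the order of $H_1(N;\mathbb Z)$, or zero if that group is infinite. Doan and Walpuski [DW] have a related proposal.

Any such count must cope with two transitions that occur along paths $\psi_t$. In the first, an associative develops a singularity modeled on the Harvey–Lawson cone, which has three resolutions. In the second, two sheets cross and a connected sum appears. These are the subjects of Conjectures 5.3 and 4.4 of [J1]. Each conjecture makes three claims: the new associatives exist on a specified side of the wall with a specified neck size; they are unique and unobstructed; and their signs obey a rule. Joyce's weights are designed around these sign rules.

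The connected sum was studied by Nordström [No]. Bera [B] constructed the three resolutions of the cone. He also constructed a connected sum with each small neck size at some nearby value of $t$, which he describes as a partial confirmation of the second transition. To my knowledge, the sign rules have remained open in both cases.

Theorem 1.1 below proves Conjecture 5.3. Theorem 1.2 proves a corrected form of Conjecture 4.4 for generic crossings, and it shows that the neck size in the original statement is generically wrong. Joyce's full proposal also needs a compactness theorem and an analysis of multiple covers. Neither is addressed here.

**a) The two operators and the canonical flag**

Let $N$ be a closed, immersed associative. The linearization of $N\mapsto e_N(\psi)$ is an operator $D_N$ on normal vector fields. It equals $\sum e_i\times\nabla_{e_i}$ up to a term of order zero, and it is symmetric because $d\psi=0$ (see [Mc], [J1]). One calls $N$ *unobstructed* when $D_N$ is invertible.

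A unit normal vector field $s$ identifies $\underline{\mathbb R}\oplus T^*N$ with the normal bundle by $(f,\alpha)\mapsto fs+\alpha^\sharp\times s$. With this identification, $D_N$ has the same symbol as the odd signature operator

$$B_N(f,\alpha)=(d^*\alpha,\ df-*d\alpha),\tag{1.2}$$

whose kernel has dimension $b_0(N)+b_1(N)$. Let $\mathrm{sf}(N,s)$ denote the spectral flow of

$$A(\tau)=(1-\tau)B_N+\tau D_N,\qquad \tau\in[0,1],\tag{1.3}$$

with zero eigenvalues counted as positive.

The following is from [J1, Section 3]. A nowhere zero normal field $s$ determines a *flag* $[s]$, which depends only on its homotopy class. The flags on $N$ form a $\mathbb Z$-torsor. With the appropriate sign for the $\mathbb Z$-action, $[s]+\mathrm{sf}(N,s)$ is independent of $s$; this is the *canonical flag*. A *flag structure* $F$ on $X$ assigns $\pm1$ to each flagged, immersed 3-manifold, and it has these properties:

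- $F$ *is unchanged by small deformations.*
- $F(N,[s]+k)=(-1)^kF(N,[s])$.
- *Suppose that $N$ and $N'$ are embedded and disjoint, and that $N'-N$ bounds a 4-chain $\mathcal C$. Let $\hat N$ and $\hat N'$ be their push-offs along $s$ and $s'$. Then* $F(N',[s'])=(-1)^{(\hat N'-\hat N)\cdot\mathcal C}F(N,[s])$.

(1.4)

Fix a flag structure. The sign of an unobstructed associative is the value of $F$ on its canonical flag:

$$\mathrm{Or}(N)=(-1)^{\mathrm{sf}(N,s)}F(N,[s]).\tag{1.5}$$

**b) The Harvey–Lawson cone**

Throughout, $\psi_t$ is a smooth path of closed, positive 4-forms, and $\dot\psi$ is its derivative at $t=0$. Write $\mathbb R^7=\mathbb Rv\oplus\mathbb C^3$ with coordinates $(x_0,z_1,z_2,z_3)$. Give it the 3-form $dx_0\wedge\frac i2\sum dz_j\wedge d\bar z_j+\mathrm{Re}(dz_1\wedge dz_2\wedge dz_3)$, and denote the dual 4-form by $\psi_\circ$. The cone of [HL] and its three smoothings are

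- $C=\{|z_1|=|z_2|=|z_3|,\ \ z_1z_2z_3\in[0,\infty)\}$,
- $L^a=\{|z_a|^2-1=|z_{a+1}|^2=|z_{a+2}|^2,\ \ z_1z_2z_3\in[0,\infty)\}$ for $a\in\mathbb Z/3$.

(1.6)

The link $\Sigma$ of $C$ is a torus. With $\theta_a=\arg z_a$, the three forms $d\theta_a$ sum to zero on $\Sigma$ and span its space $V$ of harmonic 1-forms. Orient $\Sigma$ as the boundary of the unit ball in $C$, and set $\{\alpha,\alpha'\}=\int_\Sigma\alpha\wedge\alpha'$.

In the *cone case*, $N_0$ is a compact, connected $\psi_0$-associative that is embedded except at one point $o$, where it has a conical singularity modeled on $C$. Let $r$ denote the distance to $o$. Assume that $N_0$ is unobstructed, in the sense that $D_{N_0}u=0$ has no nonzero solution that is $O(r^\beta)$ with $\beta>-1$. Up to scale, there is then one nonzero solution $\xi$ that is $O(r^{-1})$, and its leading term is a nonzero element $\xi_0\in V$ (see Section 2d). Set

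$$\gamma=\int_{N_0}\langle\xi,e_{N_0}(\dot\psi)\rangle,\qquad \delta_a=\tfrac12\{d\theta_a,\xi_0\}.\tag{1.7}$$

As in [J1], assume that these four numbers are nonzero.

Let $P$ be the complement in $N_0$ of a small ball about $o$. The image of $H^1(P;\mathbb R)$ in $H^1(\Sigma;\mathbb R)=V$ is a line. Choose a generator $\omega_0$ and set $\mathsf b_a=\{d\theta_a,\omega_0\}$. Both the $\delta_a$ and the $\mathsf b_a$ sum to zero. For real numbers $p$ and $q$, let $\mathsf c(p,q)$ be 1 if $pq<0$ or $q=0$, and let it be 0 otherwise.

A *resolution of $N_0$ by $L$* is an associative that is close to $N_0$ away from $o$ and close to a small dilate $\varepsilon L$ near $o$. Section 2b gives the precise meaning. That section also fixes a vector field that equals $v$ near $o$. In both theorems, $s$ is the unit normal field that it determines.

**Theorem 1.1**: *In the cone case, the following hold when $|t|$ is small.*

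- *There is exactly one $\psi_t$-associative resolution $N^a_t$ of $N_0$ by $L^a$ if $\gamma t/\delta_a<0$, and there is none otherwise. It is embedded and unobstructed. Its neck size obeys $\varepsilon^2\sim-\gamma t/\delta_a$.*
- *The integers $n_a=\mathrm{sf}(N^a_t,s)$, which give the canonical flags, are independent of $t$ and obey*
$$n_{a+1}-n_a=\mathsf c(\delta_a,\delta_{a+1})-\mathsf c(\mathsf b_a,\mathsf b_{a+1}).\tag{1.8}$$
- *The weighted counts on the two sides of the wall agree:*
$$\sum_{a:\ \gamma\delta_a<0}\mathrm{Or}(N^a_t)\,I(N^a_t)=\sum_{a:\ \gamma\delta_a>0}\mathrm{Or}(N^a_{-t})\,I(N^a_{-t})\qquad(t>0).\tag{1.9}$$

**c) The crossing**

In the *crossing case*, $N_0$ is a closed, unobstructed, immersed $\psi_0$-associative, possibly disconnected. It is embedded except that two points $o^\pm$ have the same image $o$, and its tangent planes $\Pi^\pm$ there meet only at the origin. Betti numbers and components of $N_0$ refer to the domain of the immersion.

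Being unobstructed, $N_0$ extends to a path $N_t$ of $\psi_t$-associatives. Let $\dot N$ be the normal velocity at $t=0$. With a suitable labeling of the planes, one can identify $T_oX$ with $\mathbb R^7$ so that

$$\Pi^-=\mathbb R^3,\qquad \Pi^+=\mathrm{diag}(e^{i\phi_1},e^{i\phi_2},e^{i\phi_3})\,\mathbb R^3,$$

with positive angles that sum to $\pi$ (see [J1, Section 4]). Assume that the sheets cross with nonzero speed:

$$\gamma=\langle\dot N(o^+)-\dot N(o^-),v\rangle\neq0.\tag{1.10}$$

Let $K\subset\mathbb C^3$ be the Lawlor neck [La] that is asymptotic to $\Pi^+\cup\Pi^-$, scaled as in Section 2a. Let $Z$ be the normal part along $K$ of the Euler vector field $E$. Choose coordinates near $o$ in which the two sheets are exactly $\Pi^\pm$. In these coordinates, write $\psi_0=\psi_\circ+\psi^{(1)}+O(r^2)$, where $\psi^{(1)}$ has linear coefficients, and set

$$\kappa=\int_K\langle e_K(\psi^{(1)}),Z\rangle.\tag{1.11}$$

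The integrand is $O(r^{-4})$ because $e_{\Pi^\pm}(\psi^{(1)})=0$. Section 5e shows that $\kappa\neq0$ is an open and dense condition. Finally, set $\iota=1$ if $o^+$ and $o^-$ lie in different components of $N_0$, and $\iota=-1$ otherwise.

**Theorem 1.2**: *In the crossing case, suppose that $\kappa\ne0$. The following hold when $|t|$ is small.*

- *There is exactly one $\psi_t$-associative resolution $N^\#_t$ of $N_0$ by $K$ if $\gamma t/\kappa<0$, and there is none otherwise. It is embedded and unobstructed. Its neck size obeys $\varepsilon^2\sim-\gamma t/\kappa$.*
- *Its canonical flag is given by*
$$\mathrm{sf}(N^\#_t,s)=\mathrm{sf}(N_t,s)+\tfrac12(\iota+\mathrm{sign}\,\kappa).\tag{1.12}$$
- *Its sign is given by*
$$\mathrm{Or}(N^\#_t)=\iota\,\mathrm{sign}(\kappa)\,\mathrm{Or}(N_t)=-\iota\,\mathrm{sign}(\gamma t)\,\mathrm{Or}(N_t).\tag{1.13}$$

Thus the signed number of connected sums jumps by $-\iota\,\mathrm{sign}(\gamma)\mathrm{Or}(N_0)$ as $t$ increases through zero, whichever side carries $N^\#_t$.

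Conjecture 4.4 of [J1] predicts that the Lawlor parameter, a constant multiple of $\varepsilon^3$, is asymptotically proportional to $t$, with a coefficient coming from the Green's function of $D_{N_0}$. Theorem 1.2 shows that this fails whenever $\kappa\neq0$. The side of the wall is then decided by the local quantity $\kappa$. The non-generic case $\kappa=0$ is not covered by Theorem 1.2.

Counting zero eigenvalues as negative in (1.3) would change $\mathrm{sf}$ by $b_0+b_1$. That convention leaves (1.9) as it is and reverses the sign in (1.13).

**d) Outline of the argument**

The models $L^a$ and $K$ are special Lagrangian, and on them $D=B$ when $s=v$. The path (1.3) is therefore nearly constant at the scale of the neck. Its eigenvectors with bounded eigenvalue localize on $N_0$, apart from one that stays on the Lawlor neck.

In the cone case, the neck can then be excised and replaced by a boundary condition at $o$. The three spectral flows differ only through that condition. In the crossing case, the extra eigenvalue is found from a scaling identity.

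Section 2 describes the models. Section 3 constructs the resolutions and shows that there are no others. The existence statement there is essentially that of [B]; it is proved again because the later sections need particular estimates. Section 4 proves the localization, and Section 5 computes the spectral flows and the signs.

The relation between spectral flow and Maslov indices that underlies (1.8) is developed in [CLM] and [Ni]. Spectral flows are compared by localizing eigenvectors, for a different family of operators, in [T, Section 5].

**e) Notation and conventions**

The letter $c$ denotes a constant that is independent of $\varepsilon$ and $t$ and may increase from line to line. In statements that cover both cases, $L$ is the model, $C$ is its asymptotic cone, and $m$ and $\sigma$ are as follows.

- In the cone case, $L=L^a$ and $m=2$. The number $\sigma\in(0,1)$ is such that $N_0$ is a graph over $C$ near $o$, of a normal field whose $k$-th derivatives are $O(r^{1+\sigma-k})$.
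- In the crossing case, $L=K$, $C=\Pi^+\cup\Pi^-$, $m=3$ and $\sigma=1$.

Subsequences are taken without relabeling.

## 2. The local models

**a) The operator $B$ on the models**

On a special Lagrangian submanifold of $\mathbb C^3$, the field $v$ is parallel, and $\alpha\mapsto\alpha^\sharp\times v=-J\alpha^\sharp$ respects the connections. Hence $D=B$ when $s=v$.

Outside a compact set, $L$ is the graph over $C$ of a normal field $w=O(r^{1-m})$. The normal part $Z$ of $E$ lies in the kernel of $B_L$. It corresponds to the restriction of the 1-form $\mathrm{Im}\sum\bar z_jdz_j$.

On $L^a$ this form is $d\theta_a$. Since $Z=w-r\partial_rw$ to leading order, $w=\frac12d\theta_a+O(r^{-3})$. On the cone, $dz_1\wedge dz_2\wedge dz_3$ is a positive multiple of $dr\wedge d\theta_2\wedge d\theta_1$, so

$$\{d\theta_{a+1},d\theta_a\}=4\pi^2>0.\tag{2.1}$$

The Lawlor neck has the following description (see [La], [J2]). It consists of the points $(p_1k_1(h),p_2k_2(h),p_3k_3(h))$ with $p\in S^2$ and $h$ in a bounded open interval. The complex functions $k_j$ obey

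$$\frac{dk_1}{dh}=-\frac1A\,\overline{k_2k_3}\quad\text{and its cyclic permutations},\tag{2.2}$$

where $A=\mathrm{Im}(k_1k_2k_3)$ is a positive constant. The argument of $k_j$ increases from $0$ to $\phi_j$.

It follows from (2.2) that $Z=dh$. So $h$ is a bounded harmonic function that increases toward the $\Pi^+$ end. Scale $K$ so that the outward flux of $dh$ through that end is 1. Suppose that $y$ is a normal field on $K$ that tends to constant vectors $y^\pm$ on the two ends. Since $dh$ is radial to leading order, Green's formula gives

$$\int_K\langle B_Ky,Z\rangle=\langle y^+-y^-,v\rangle.\tag{2.3}$$

Call $\lambda$ a *critical rate* if $B_Cu=0$ has a nonzero solution that is homogeneous with $|u|\sim r^\lambda$.

**Lemma 2.1**: *The models have the following properties.*

- *The critical rates in $(-2,1)$ are $0$ and, in the cone case only, $-1$. The solutions with rate $-1$ are the pairs $(0,\alpha)$ with $\alpha\in V$.*
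- *If $[\beta,\beta']$ contains no critical rate, then a solution of $B_Cu=0$ on $C\setminus0$ with $|u|\le c(r^\beta+r^{\beta'})$ is zero.*
- *A solution of $B_Lu=0$ that is $O(r^\beta)$ for some $\beta<0$ is a multiple of $Z$.*

***Proof of Lemma 2.1***: The eigenvalues of the Laplacian on $\Sigma$ are the numbers $2(j^2-jk+k^2)$ with $j,k\in\mathbb Z$. So on $\Sigma$, as on $S^2$, the only eigenvalues below 6 are 0 and 2.

Let $(f,\alpha)$ be a solution with rate $\lambda\in(-2,1)\setminus\{0\}$. The function $f$ is harmonic, so it is zero unless $\lambda=-1$. In that case it is a multiple of $1/r$ on each component, and the multiple is zero because $*df=d\alpha$ has no flux. Thus $\alpha$ is closed and coclosed.

If $\lambda\ne-1$, then $\alpha=dg$ with $g$ harmonic and homogeneous of degree $\lambda+1\in(-1,2)\setminus\{0,1\}$. Hence $g=0$. If $\lambda=-1$, write $\alpha=p\,dr/r+\alpha'$ with $p$ and $\alpha'$ defined on the link. The equations say that $dp=0$, $d\alpha'=0$ and $p=d^*\alpha'$. Hence $p=0$ and $\alpha'$ is harmonic. This proves the first bullet.

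Up to an invertible factor, $B_C$ is $r\partial_r$ minus a self-adjoint elliptic operator on the link, whose eigenvalues are the critical rates. Separation of variables gives the second bullet.

For the third, $f$ is harmonic and decays, so $f=0$. Subtract a multiple of $Z$ in the cone case so that $\alpha$ is exact; in the crossing case it is exact already. Then $\alpha=dg$ with $g$ harmonic and of growth rate less than 1. The cone has no homogeneous harmonic functions with degree in $(0,1)$, so $g$ has a limit on each end [LM]. By the maximum principle, $g$ is constant on $L^a$ and is an affine function of $h$ on $K$. ∎

**b) Approximate solutions and norms**

Fix coordinates on a ball $\{r<4r_0\}$ about $o$ in which $N_0$ is exactly $C$. In the crossing case, use those from Section 1c. In the cone case, compose a smooth chart with a map $\mathrm{id}+O(r^{1+\sigma})$ that is a diffeomorphism away from $0$. In both cases,

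$$\psi_0=\psi_\circ+O(r^\sigma),\qquad \partial_t^j\psi_t=O(1),\tag{2.4}$$

with the same bounds after any number of applications of $r\nabla$.

Let $\chi$ be a cut-off function that is 1 where $r\le r_0$ and 0 where $r\ge2r_0$. Let $\rho$ be a smooth, positive function on $X\setminus o$ that equals $r$ where $r\le3r_0$. Fix a vector field $S$ that equals $v$ where $r\le3r_0$ and is nowhere tangent to $N_0$. It exists because the normal bundle has rank 4. The field $s$ in the theorems is the normalized normal part of $S$.

For small $\varepsilon$, define a closed, embedded submanifold $M_\varepsilon$. It is $\varepsilon L$ where $r\le r_0$, it is $N_0$ where $r\ge2r_0$, and in between it is the graph over $C$ of $\chi\,\varepsilon w(\cdot/\varepsilon)$. Note that $\rho\ge\varepsilon/c$ on $M_\varepsilon$.

For a section $u$ over $M_\varepsilon$, let $|u|_k(p)$ denote its $C^{k,1/2}$ norm on the ball of radius $\rho(p)/c$ about $p$, with derivatives measured in units of $\rho(p)$. Set

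$$\|u\|_{k,\beta}=\sup\rho^{-\beta}|u|_k.$$

From now on, $u=O(g)$ means that $|u|_k\le c_kg$ for every $k$.

Graphs over $M_\varepsilon$ are defined with the exponential map of a fixed metric that is Euclidean in the coordinate ball. Fix a sufficiently small $\eta>0$. A *resolution of $N_0$ by $L$* is an associative that is the graph over some $M_\varepsilon$, with $\varepsilon<\eta$, of a normal field $U$ with $\|U\|_{1,1}\le\eta$.

Suppose that $\varepsilon_n\to0$ and that $u_n$ is a section over $M_{\varepsilon_n}$. An *outer limit* of $u_n$ is a limit on compact subsets of $N_0\setminus o$. An *inner limit* is a limit on compact subsets of $L$ of specified multiples of $u_n(\varepsilon_n\,\cdot)$.

**c) The region between the two scales**

The next lemma reduces the uniform estimates in this paper to statements about outer and inner limits. Call a sequence of first order operators $A_n$ on $M_{\varepsilon_n}$ *admissible* if, where $r\le r_0$, the operator $\rho(A_n-B_{\varepsilon_nL})$ is a combination of $\rho\nabla$ and $1$ with coefficients that are $O(\rho^\sigma)$.

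**Lemma 2.2**: *Let $A_n$ be admissible. Let $W_n=\rho^{\beta'}+q_n\rho^\beta$, where $q_n\ge0$ and $[\beta,\beta']$ contains no critical rate. Suppose that for some $\nu>0$,*

$$|u_n|_1\le W_n,\qquad \rho\,|A_nu_n|_0\le\big(o(1)+c\rho^\nu+c(\varepsilon_n/\rho)^\nu\big)W_n.$$

*If $|u_n|_1/W_n\to0$ uniformly on $\{\rho\ge1/R\}\cup\{\rho\le R\varepsilon_n\}$ for each $R$, then $|u_n|_1/W_n\to0$ uniformly on $M_{\varepsilon_n}$.*

***Proof of Lemma 2.2***: Otherwise the ratio stays away from zero at points $p_n$ with $\rho(p_n)\to0$ and $\rho(p_n)/\varepsilon_n\to\infty$. Dilate by $1/\rho(p_n)$ and divide $u_n$ by $W_n(p_n)$. A subsequence converges on compact subsets of $C\setminus0$ to a solution of $B_Cu=0$ with $|u|\le r^\beta+r^{\beta'}$. This limit is zero by Lemma 2.1. The interior Schauder estimate then shows that the ratio at $p_n$ tends to zero, which is a contradiction. ∎

**d) Boundary conditions at the cone point**

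This subsection concerns the cone case. Let $A$ be any of the operators (1.3) on $N_0\setminus o$. Let $H^k_\beta$ be the space with squared norm $\sum_{j\le k}\int\rho^{2(j-\beta)-3}|\nabla^ju|^2$, and set $\beta_\pm=-1\pm\sigma/2$. The only critical rate between $\beta_-$ and $\beta_+$ is $-1$. The theory of Lockhart and McOwen [LM] gives the following.

- $A:H^1_{\beta_\pm}\to H^0_{\beta_\pm-1}$ is Fredholm, and its cokernel is dual to the kernel in $H^1_{\beta_\mp}$.
- The two indices differ by $\dim V=2$.
- If $u\in H^0_{\beta_-}$ and $Au\in H^0_{\beta_+-1}$, then $u\in H^1_{\beta_+}\oplus\chi V$.

Write $\partial u\in V$ for the second component in the last bullet. Integration by parts using (1.2) gives

$$\int\langle Au,u'\rangle-\int\langle u,Au'\rangle=\{\partial u,\partial u'\}.\tag{2.5}$$

By the first two bullets, the kernel in $H^1_{\beta_+}$ has codimension one in the kernel in $H^1_{\beta_-}$. So $\partial$ maps the latter onto a line $\ell(A)\subset V$. When $A=D_{N_0}$, this produces $\xi$ and $\xi_0=\partial\xi$.

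Now let $\ell\subset V$ be a line. By the third bullet and (2.5), the operator $\rho^{1-\sigma}A(\tau)$ with domain $H^1_{\beta_+}\oplus\chi\ell$ is self-adjoint on $H^0_{\beta_-}=L^2(\rho^{\sigma-1}d\mathrm{vol})$. Denote it by $T^\ell(\tau)$. It has compact resolvent, which depends continuously on $(\ell,\tau)$, and $C^\infty_c\oplus\chi\ell$ is a core for it.

## 3. The resolutions

In the cone case, set $y_\varepsilon=0$. In the crossing case, fix a large $R_0$ and let $\vartheta_\varepsilon$ be a function of $r/\varepsilon$ that is 0 where $r\le R_0\varepsilon$ and 1 where $r\ge2R_0\varepsilon$. Set $y_\varepsilon=\vartheta_\varepsilon\dot N$, viewed as a normal field on $M_\varepsilon$. Then $y_\varepsilon(\varepsilon\,\cdot)$ converges to a field $y$ on $K$, and (2.3) gives

$$\int_K\langle B_Ky,Z\rangle=\gamma.\tag{3.1}$$

**Proposition 3.1**: *If $\eta$ is small enough, then each $\varepsilon<2\eta$ determines a number $t(\varepsilon)$ and an embedded $\psi_{t(\varepsilon)}$-associative $\tilde N_\varepsilon$ with these properties.*

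- *$\tilde N_\varepsilon$ is the graph over $M_\varepsilon$ of $u+t(\varepsilon)y_\varepsilon$, where $u=O(\varepsilon^m\rho^{\sigma+1-m})$.*
- *As $\varepsilon\to0$, the ratio $t(\varepsilon)/\varepsilon^2$ tends to $-\delta_a/\gamma$ in the cone case and to $-\kappa/\gamma$ in the crossing case.*
- *$t(\varepsilon)$ and $\tilde N_\varepsilon$ are continuous in $\varepsilon$, and $\varepsilon\mapsto\tilde N_\varepsilon$ is locally injective.*
- *If $|t|\le\eta$, then every $\psi_t$-associative resolution of $N_0$ by $L$ is some $\tilde N_\varepsilon$ with $t(\varepsilon)=t$.*

The proof is in Section 3b.

**a) The equation and its linearization**

Let $j$ parametrize the graph of $U$, and let $\partial_nj$ be its derivative as $U$ varies in the direction $n$. Define $\mathcal F(U,t)$ by

$$\langle\mathcal F(U,t),n\rangle=\psi_t(j_*e_1,j_*e_2,j_*e_3,\partial_nj).$$

For small $U$, the graph is associative exactly when $\mathcal F(U,t)=0$. By (2.4), $\mathcal F$ is a smooth function of $(U/\rho,\nabla U,t)$ with uniform scale-invariant bounds. So

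$$\mathcal F(U,t)=\mathfrak e+D_\varepsilon U+t\mathfrak p+Q(U,t),$$

where $\mathfrak p=O(1)$, $Q(0,0)=0$ and

$$|Q(U,t)-Q(U',t')|_0\le c\Big(\frac{|U|_1+|U'|_1}{\rho}+|t|+|t'|\Big)\Big(\frac{|U-U'|_1}{\rho}+|t-t'|\Big).\tag{3.2}$$

The operators $D_\varepsilon$ are admissible. They are symmetric because $\mathcal F(\cdot,0)$ is a gradient, so they have index zero.

Set $\mathfrak q=\mathfrak p+D_\varepsilon y_\varepsilon$. Then

- $\mathfrak e=O(\varepsilon^m\rho^{\sigma-m})$.
- *In the crossing case,* $\mathfrak q=O(\varepsilon^3\rho^{-4})$, $\ \varepsilon\,\mathfrak q(\varepsilon\,\cdot)\to B_Ky$, *and* $\varepsilon^{-1}\mathfrak e(\varepsilon\,\cdot)\to e_K(\psi^{(1)})$.

(3.3)

To see this, note that on $\varepsilon L$ the error $\mathfrak e$ comes from $\psi_0-\psi_\circ$. This form is $O(\rho^\sigma)$ and contributes zero on $C$. Meanwhile, $M_\varepsilon$ differs from $N_0$ by $O((\varepsilon/\rho)^m)$ in units of $\rho$. The bound for $\mathfrak q$ follows in the same way from $D_{N_0}\dot N+e_{N_0}(\dot\psi)=0$. The two limits follow by rescaling.

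Fix a field $Z_c$ on $L$ with $\int_L\langle Z_c,Z\rangle=1$ and with compact support, contained in $\{r\le R_0\}$ in the crossing case. Set $\pi_\varepsilon(U)=\int_L\langle Z_c,U(\varepsilon\,\cdot)\rangle$. Let $\|(u,t)\|_\beta$ denote $\|u\|_{1,\beta}+|t|$ in the cone case and $\|u\|_{1,\beta}+\varepsilon^{-\beta}|t|$ in the crossing case.

**Lemma 3.2**: *Take $\beta=\sigma-1$ in the cone case and $\beta\in\{-1,-\frac12\}$ in the crossing case. If $\varepsilon$ is small, then*

$$\|(u,t)\|_\beta\le c\big(\|D_\varepsilon u+t\mathfrak q\|_{0,\beta-1}+\varepsilon^{-\beta}|\pi_\varepsilon(u)|\big).\tag{3.4}$$

*In the crossing case, one also has*

$$\|U\|_{1,1/4}+|t|\le c\big(\|D_\varepsilon U+t\mathfrak p\|_{0,-3/4}+\varepsilon^{3/4}\|U\|_{1,1}\big).\tag{3.5}$$

***Proof of Lemma 3.2***: Suppose that an inequality fails. Take $\varepsilon_n\to0$ and pairs for which its left side is 1 and its right side tends to 0. The growth conditions in Lemma 2.2 hold, with $W_n$ the relevant power of $\rho$, by (3.3) and the bound on $\mathfrak p$. By that lemma and the Schauder estimates, a contradiction follows once the outer limit, the inner limit and the limit of the normalized $t$ are shown to vanish.

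Consider (3.4) in the cone case. The outer limit obeys $D_{N_0}u+t\,e_{N_0}(\dot\psi)=0$ and lies in $H^1_{\beta_+}$. Pairing with $\xi$ gives $t\gamma=0$ by (2.5). So $t=0$, and then $u=0$ because $N_0$ is unobstructed. The inner limit of $\varepsilon^{-\beta}u$ is a multiple of $Z$ by Lemma 2.1. It is orthogonal to $Z_c$, so it is zero.

Consider (3.4) in the crossing case. The outer limit obeys $D_{N_0}u=0$ and is $O(r^{-1})$. Its singularities at $o^\pm$ are therefore removable, and it is zero. The inner limit $(\hat u,\hat t)$ of $\varepsilon^{-\beta}(u,t)$ obeys $B_K\hat u+\hat tB_Ky=0$, and $\hat u$ decays. Pairing with $Z$ gives $\hat t\gamma=0$ by (3.1). Then $\hat u=0$ as before.

Consider (3.5). Its last term forces the inner limit of $\varepsilon^{-1/4}U$ to vanish. The outer limit is a bounded solution of $D_{N_0}U+t\,e_{N_0}(\dot\psi)=0$, so it equals $t\dot N$. It vanishes at $o^\pm$. Since $\gamma\ne0$, this gives $t=0$. ∎

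**b) Proof of Proposition 3.1**

The proof has three parts.

*Part 1*: This part constructs $\tilde N_\varepsilon$. Take $\beta=\sigma+1-m$, so that $\|\mathfrak e\|_{0,\beta-1}\le c\varepsilon^m$. The equations to solve are

$$D_\varepsilon u+t\mathfrak q=-\mathfrak e-Q(u+ty_\varepsilon,t),\qquad\pi_\varepsilon(u)=0.\tag{3.6}$$

The linear map on the left has index zero, so (3.4) gives it a uniformly bounded inverse.

By (3.2), the Lipschitz constant of the $Q$ term in these norms is at most $c(\|u\|_{1,1}+|t|)$ in the cone case, and at most $c\varepsilon^{-2}\|(u,t)\|_{-1}$ in the crossing case. On the ball of radius $c\varepsilon^m$, both are at most $c\varepsilon^\sigma$. The contraction mapping theorem gives a solution with $\|(u,t)\|_\beta\le c\varepsilon^m$. In particular, $|t|\le c\varepsilon^2$. For small $\eta$, this is the only solution of (3.6) that obeys

- $\|u\|_{1,1}+|t|\le c\eta$ *in the cone case*,
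- $\|(u,t)\|_{-1}\le c\eta\varepsilon^2$ *in the crossing case*.

(3.7)

Since $\mathcal F(ty_\varepsilon,t)=O(\varepsilon^m\rho^{\sigma-m})$, interior elliptic estimates bound the higher derivatives of $u$. This proves the first bullet. Those bounds and uniqueness give continuity in $\varepsilon$.

*Part 2*: This part finds the limit of $t(\varepsilon)/\varepsilon^2$. Let $\hat t$ be a subsequential limit.

In the cone case, $\tilde N_\varepsilon$ is a graph over each compact subset of $N_0\setminus o$. Its graphing field, divided by $\varepsilon^2$, converges to $\frac12\chi\,d\theta_a+u_0$ with $u_0=O(r^{\sigma-1})$. Hence

$$D_{N_0}(\tfrac12\chi\,d\theta_a+u_0)+\hat t\,e_{N_0}(\dot\psi)=0.$$

Pairing with $\xi$ and using (2.5) gives $\delta_a+\hat t\gamma=0$.

In the crossing case, $\varepsilon^{-2}u$ has an inner limit $\hat u=O(r^{-1})$, and the $Q$ term is $O(\varepsilon^4\rho^{-2})$. Divide (3.6) by $\varepsilon$ and use (3.3) to get

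$$B_K\hat u+\hat tB_Ky+e_K(\psi^{(1)})=0.$$

Pairing with $Z$ gives $\hat t\gamma+\kappa=0$.

*Part 3*: This part shows that there are no other resolutions. Suppose that $\|U\|_{1,1}\le\eta$. For $\lambda$ near 1, the graph of $U$ over $M_\varepsilon$ is also the graph of a field $U_\lambda$ over $M_{\lambda\varepsilon}$, with $\|U_\lambda\|_{1,1}\le c(\eta+|\lambda-1|)$.

The function $\lambda\mapsto(\lambda\varepsilon)^{-1}\pi_{\lambda\varepsilon}(U_\lambda)$ has size at most $c\eta$ at $\lambda=1$. Its derivative is within $c(\eta+|\lambda-1|)$ of $-1$, because $Z$ generates the dilations of $L$. It therefore has exactly one zero near 1, and this zero is within $c\eta$ of 1. This proves the local injectivity in the third bullet. It also shows that any resolution can be written, for some $\varepsilon<2\eta$, as a solution of (3.6) with $\|U\|_{1,1}+|t|\le c\eta$, where $U=u+ty_\varepsilon$.

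In the cone case this is (3.7), and the proof is complete.

In the crossing case, apply (3.5) and absorb the $Q$ term on the left. Since $\|\mathfrak e\|_{0,-3/4}\le c\varepsilon^{7/4}$, the result is

$$\|U\|_{1,1/4}+|t|\le c\eta\varepsilon^{3/4}.$$

Hence $|Q|_0\le c\eta^2\varepsilon^{3/2}\rho^{-3/2}$. Now (3.4) with $\beta=-\frac12$ gives $\|(u,t)\|_{-1/2}\le c\eta\varepsilon^{3/2}$, and so $|U|_1+|t|\le c\eta\varepsilon$. Hence $|Q|_0\le c\eta^2\varepsilon^2\rho^{-2}$. Finally, (3.4) with $\beta=-1$ gives (3.7). ∎

## 4. Localization of the spectrum

Fix a sequence $\varepsilon_n\to0$. Let $A_n(\tau)$ be the path (1.3) for $\tilde N_{\varepsilon_n}$, pulled back to $M_{\varepsilon_n}$.

By Proposition 3.1, the graphing field is $O(\rho^{1+\sigma})$, and $\psi_t=\psi_\circ+O(\rho^\sigma)$ near the part of $M_{\varepsilon_n}$ in the coordinate ball. So the operators $A_n(\tau)$ are admissible. Since $D$ and $B$ have the same symbol, $A_n(1)-A_n(0)$ is an endomorphism that is $O(\rho^{\sigma-1})$.

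It follows that the operators

$$T_n(\tau)=\rho^{1-\sigma}A_n(\tau)$$

are self-adjoint on $L^2(\rho^{\sigma-1}d\mathrm{vol})$, and that their eigenvalues are Lipschitz in $\tau$, uniformly in $n$. Their spectral flow is $\mathrm{sf}(\tilde N_{\varepsilon_n},s)$, because deforming the power of $\rho$ does not change the kernels at the endpoints.

**a) The limit operators**

In the cone case, let $T(\tau)=T^{\ell_a}(\tau)$ with $\ell_a=\mathbb R\,d\theta_a$.

In the crossing case, let $T(\tau)$ act on $L^2(N_0)\oplus\mathbb RZ$ as

$$T(\tau)=A(\tau)\oplus\big((1-\tau)\mu_0+\tau\mu_1\big),\qquad \mu_1=\frac{2\kappa}{\|Z\|^2_{L^2(K)}}.\tag{4.1}$$

Here $A(\tau)$ is the path (1.3) for $N_0$, and $\mu_0$ is a real number. Section 5b shows that $\mu_0=0$.

**Proposition 4.1**: *There is a subsequence, and in the crossing case a number $\mu_0$, such that for every $\tau$ the eigenvalues of $T_n(\tau)$ converge with multiplicity to those of $T(\tau)$.*

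The proof is in Section 4b. The proposition will be used in the following form.

**Corollary 4.2**: *Suppose that $T(1)$ is invertible. For large $n$ in the subsequence, $\tilde N_{\varepsilon_n}$ is unobstructed and*

$$\mathrm{sf}(\tilde N_{\varepsilon_n},s)=\mathrm{sf}(T)+\nu_n,\tag{4.2}$$

*where $\nu_n$ is the number of negative eigenvalues among those eigenvalues of $T_n(0)$ that converge to zero.*

***Proof of Corollary 4.2***: The first claim is immediate. Choose $\lambda_0>0$ so that neither $T(0)$ nor $T(1)$ has an eigenvalue in $[-\lambda_0,0)$. By Proposition 4.1 and the uniform Lipschitz bound, the flow of $T_n$ across $-\lambda_0$ equals that of $T$ when $n$ is large. Moving the level from $-\lambda_0$ to just below zero adds $\nu_n$. ∎

**b) Proof of Proposition 4.1**

The proof has four parts.

*Part 1*: Set $W_n=\rho^{-1-\sigma/4}$ in the cone case, and $W_n=\rho^{-1}+\varepsilon_n^{1/4}\rho^{-7/4}$ in the crossing case. Call a sequence $u_n$ *tame* if $|u_n|_0\le cW_n$.

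In the cone case, the integral of $W_n^2\rho^{\sigma-1}$ over $\{\rho\le1/R\}$ is at most $cR^{-\sigma/2}$. In the crossing case, the integral of $W_n^2$ over $\{R\varepsilon_n\le\rho\le1/R\}$ is at most $cR^{-1/2}$.

A tame sequence therefore has a subsequence that converges without loss of norm. In the cone case, its limit is the outer limit. In the crossing case, its limit is the pair in $L^2(N_0)\oplus L^2(K)$ formed by the outer limit of $u_n$ and the inner limit of $\varepsilon_n^{3/2}u_n$. Inner products of tame sequences converge to the inner products of their limits.

*Part 2*: This part shows that unit eigenvectors $u_n$ of $T_n(\tau)$ with bounded eigenvalues are tame. They obey $A_nu_n=\lambda_n\rho^{\sigma-1}u_n$. Suppose that $\sup|u_n|_1/W_n\to\infty$, and divide $u_n$ by this supremum. The new sequence satisfies the growth conditions in Lemma 2.2. Its $L^2$ norm tends to zero, so its outer limit vanishes.

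In the cone case, the inner limit of $\varepsilon_n^{1+\sigma/4}u_n$ lies in the kernel of $B_L$ and decays faster than $Z$. It is zero by Lemma 2.1. In the crossing case, $W_n$ is comparable to $\varepsilon_n^{-3/2}$ where $\rho\le R\varepsilon_n$, so the inner limit vanishes because the $L^2$ norm tends to zero. In both cases, Lemma 2.2 gives a contradiction.

In the crossing case, the inner limit of the unit eigenvectors is thus $O(r^{-7/4})$. It lies in the kernel of $B_K$, so it is a multiple of $Z$. In both cases, then, limits of eigenvectors lie in the Hilbert space on which $T(\tau)$ acts.

*Part 3*: This part constructs test sections. For each $\zeta$ in a core of $T(\tau)$, it gives a tame sequence $\zeta_n\to\zeta$ such that $T_n(\tau)\zeta_n$ is tame, with a limit whose projection to the Hilbert space of $T(\tau)$ is $T(\tau)\zeta$.

If $\zeta\in C^\infty_c(N_0\setminus o)$, take $\zeta_n=\zeta$. In the crossing case these sections form a core for $A(\tau)$, because points have zero capacity in dimension 3.

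In the cone case, it remains to treat $\chi\,d\theta_a$. Let $\zeta_n$ be the restriction of the same 1-form to $M_{\varepsilon_n}$. It is $O(\rho^{-1})$, and $B_{\varepsilon_nL}$ annihilates it where $r\le r_0$. By admissibility, $T_n(\tau)\zeta_n=O(\rho^{-1})$, as required.

In the crossing case, it remains to treat $Z$. Write $\varepsilon$ for $\varepsilon_n$ and $t$ for $t(\varepsilon)$. If $Y$ is a vector field on $X$ and $N$ is $\psi_t$-associative, then differentiating along the flow of $Y$ gives

$$D_N(Y^\perp)=e_N(\mathcal L_Y\psi_t)=e_N(\alpha),\qquad\text{where }\alpha=\mathcal L_Y\psi_t-4\psi_t.\tag{4.3}$$

Take $Y=\chi E$. Then $\alpha=O(\rho)$, and the coefficients of $\varepsilon^{-1}\alpha(\varepsilon\,\cdot)$ converge to those of $\psi^{(1)}$.

Let $\tilde Y$ and $Y_t$ be the normal parts of $Y$ along $\tilde N_\varepsilon$ and $N_t$. Since $Y$ is tangent to $N_0$, one has $Y_t=O(|t|)$. Near $o^\pm$, one has $Y_t=t\dot N(o^\pm)+O(|t|\rho+t^2)$. On the support of $\vartheta_\varepsilon$, Proposition 3.1 shows that $\tilde N_\varepsilon$ is the graph over $N_t$ of a field that is $O(\varepsilon^3\rho^{-2})$. Use this graph to transfer $Y_t$ to $\tilde N_\varepsilon$, and set

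$$\tilde\zeta=\tilde Y-\vartheta_\varepsilon Y_t .$$

Then $\tilde\zeta=O(\varepsilon^3\rho^{-2})$. Where $\vartheta_\varepsilon=1$, applying (4.3) to both associatives gives

$$D_{\tilde N_\varepsilon}\tilde\zeta=\big(e_{\tilde N_\varepsilon}(\alpha)-e_{N_t}(\alpha)\big)+(D_{N_t}-D_{\tilde N_\varepsilon})Y_t=O(\varepsilon^3\rho^{-2})+O(|t|\varepsilon^3\rho^{-4}).$$

Where $\vartheta_\varepsilon\ne1$, the left side is $O(\varepsilon)$ by (4.3). Since $|t|\le c\varepsilon^2$, it is $O(\varepsilon^3\rho^{-2})$ everywhere.

Set $\zeta_n=\varepsilon^{-5/2}\tilde\zeta$. Both $\zeta_n$ and $T_n(1)\zeta_n$ are tame, with zero outer limit. Their inner limits are

$$Z\qquad\text{and}\qquad e_K(\psi^{(1)})-\hat t\,B_Ky,$$

where $\hat t=-\kappa/\gamma$. By (1.11) and (3.1), the inner product of the second limit with $Z$ is $\kappa-\hat t\gamma=2\kappa$. This gives the number $\mu_1$ in (4.1).

Since $T_n(0)-T_n(1)=O(1)$, the sequence $T_n(0)\zeta_n$ is also tame with zero outer limit. Pass to a subsequence along which its inner limit exists, and define $\mu_0Z$ to be the projection of that limit to $\mathbb RZ$. The other values of $\tau$ follow by linearity.

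*Part 4*: Let $u_n$ be unit eigenvectors with $\lambda_n\to\lambda$ and with limit $u$. Passing to the limit in $\lambda_n\langle u_n,\zeta_n\rangle=\langle u_n,T_n\zeta_n\rangle$ gives $\lambda\langle u,\zeta\rangle=\langle u,T\zeta\rangle$ for all $\zeta$ in the core. Thus $Tu=\lambda u$.

Orthonormal eigenvectors have orthonormal limits. So the number of eigenvalues of $T_n$ in any bounded interval stays bounded, and a diagonal argument produces an orthonormal family of eigenvectors of $T$.

This family is complete. Indeed, the part of $\zeta_n$ that belongs to eigenvalues outside $[-\Lambda,\Lambda]$ has norm at most $c/\Lambda$. Hence $\zeta$ lies within $c/\Lambda$ of the span of the family, for every $\Lambda$. The argument applies to every further subsequence, so the eigenvalues converge as claimed. ∎

## 5. The spectral flows and the signs

This section proves Theorems 1.1 and 1.2. In both cases $T(1)$ is invertible. In the cone case, the reason is that $\delta_a\ne0$ implies $\xi_0\notin\ell_a$. In the crossing case, the reason is that $N_0$ is unobstructed and $\kappa\neq0$. The sequence in Section 4 was arbitrary, so $\tilde N_\varepsilon$ is unobstructed for all small $\varepsilon$. Its spectral flow is therefore independent of small $\varepsilon$, and it can be read from (4.2).

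**a) The spectral flow in the cone case**

*Part 1*: This part identifies the kernel of $B_{N_0}$. A harmonic function on $N_0\setminus o$ that is $O(r^{\beta_+})$ is $O(r^{-1/4})$, because the scalar Laplacian on $C$ has no critical rates in $(-1,0)$. Integration by parts then shows that it is constant.

Let $(f,\alpha)\in H^1_{\beta_+}\oplus\chi V$ lie in the kernel of $B_{N_0}$. By the preceding paragraph, $f$ is constant, so $\alpha$ is closed and coclosed. If $\alpha=dg$, then $g$ is harmonic with at most logarithmic growth, so $\alpha=0$. Thus $\alpha$ is determined by its class in $H^1(P;\mathbb R)$. Integrating over small loops shows that the restriction of this class to $\Sigma$ is $\partial(f,\alpha)$.

It follows that $\ell(B_{N_0})=\mathbb R\omega_0$. It also follows that

$$\dim\ker T^{\ell_a}(0)\le1+\dim\{x\in H^1(P;\mathbb R):x|_\Sigma\in\ell_a\}=1+b_1(\tilde N_\varepsilon),$$

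where the equality comes from the Mayer–Vietoris sequence. The right side is the dimension of the kernel of $T_n(0)$. So every eigenvalue of $T_n(0)$ that converges to zero is equal to zero. Hence $\nu_n=0$, and

$$n_a=\mathrm{sf}(T^{\ell_a}).\tag{5.1}$$

*Part 2*: The three paths in (5.1) differ only in their boundary conditions. For $x\in[0,1]$, let $\ell(x)$ be the span of $\alpha_x=(1-x)\,d\theta_a+x\,d\theta_{a+1}$. The spectral flow of $T^{\ell(x)}(\tau)$ around the boundary of the square $0\le x,\tau\le1$ is zero. Therefore

$$n_{a+1}-n_a=\mathrm{sf}\big(x\mapsto T^{\ell(x)}(1)\big)-\mathrm{sf}\big(x\mapsto T^{\ell(x)}(0)\big).\tag{5.2}$$

Let $A$ be $D_{N_0}$ or $B_{N_0}$. Its kernel in $H^1_{\beta_+}$ lies in the kernel for every $x$ and contributes nothing to the flow. On the orthogonal complement, zero is an eigenvalue only when $\ell(x)=\ell(A)$, and it is then simple. Near such a value of $x$, there is a smooth eigenvalue $\lambda(x)$ with an eigenvector $u_x$, normalized so that $\partial u_x=\alpha_x$. Differentiate the equation $Au_x=\lambda\rho^{\sigma-1}u_x$ where $\lambda=0$, and pair with $u_x$. By (2.5) and (2.1),

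$$\lambda'(x)\int\rho^{\sigma-1}|u_x|^2=\{\alpha_x',\alpha_x\}=\{d\theta_{a+1},d\theta_a\}>0.$$

Zero eigenvalues count as positive. So the flow is 1 if $\ell(x)=\ell(A)$ for some $x\in(0,1]$, and it is 0 otherwise.

For $A=D_{N_0}$, the condition reads $(1-x)\delta_a+x\delta_{a+1}=0$. For $A=B_{N_0}$, it reads $(1-x)\mathsf b_a+x\mathsf b_{a+1}=0$. Thus (5.2) is (1.8).

**b) The spectral flow in the crossing case**

Let $d=b_0(N_0)+b_1(N_0)$. By (4.1), the kernel of $T(0)$ has dimension $d+1$ if $\mu_0=0$, and dimension $d$ otherwise.

If $\iota=-1$, the neck raises $b_1$ by one. The kernel of $T_n(0)=B_{\tilde N_{\varepsilon_n}}$ then has dimension $d+1$. So $\mu_0=0$ and $\nu_n=0$.

If $\iota=1$, the neck lowers $b_0$ by one, and the kernel has dimension $d-1$. A function that passes from 0 to 1 across the neck has Dirichlet energy at most $c\varepsilon$. So the Laplacian of $\tilde N_\varepsilon$ has an eigenfunction $f$ with eigenvalue $\lambda^2\in(0,c\varepsilon]$. The pairs $(f,\pm\lambda^{-1}df)$ are eigenvectors of $B$ with eigenvalues $\pm\lambda$. Together with the kernel, these account for $d+1$ eigenvalues that converge to zero. So $\mu_0=0$, there are no other such eigenvalues, and $\nu_n=1$.

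In both cases $\nu_n=\frac12(1+\iota)$. The last summand in (4.1) is $\tau\mu_1$, whose spectral flow is $\frac12(\mathrm{sign}\,\kappa-1)$. Finally, $\mathrm{sf}(N_t,s)=\mathrm{sf}(N_0,s)$ for small $t$. Thus (4.2) is (1.12).

**c) Uniqueness at a given value of $t$**

Since $\tilde N_\varepsilon$ is unobstructed, it has a neighborhood that contains just one $\psi_t$-associative for each $t$ near $t(\varepsilon)$. By the third bullet of Proposition 3.1, the continuous function $t(\varepsilon)$ is then locally injective, and so it is strictly monotone. Decrease $\eta$ so that this holds on $(0,2\eta)$.

By the second bullet, $t(\varepsilon)$ takes each small value of the stated sign exactly once. It is never zero and never has the opposite sign. Together with the fourth bullet, this proves the first bullets of Theorems 1.1 and 1.2.

**d) The signs**

It remains to compare the factors $F(N,[s])$ in (1.5).

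**Lemma 5.1**: *In the cone case, $F(N^a_t,[s])$ is independent of $a$. In the crossing case, $F(N^\#_t,[s])=-F(N_t,[s])$.*

The proof is at the end of this subsection. In the crossing case, the lemma with (1.5) and (1.12) gives (1.13), since $\mathrm{sign}\,\kappa=-\mathrm{sign}(\gamma t)$ whenever $N_t^\#$ exists.

In the cone case, suppose that $\mathsf b_a$ and $\mathsf b_{a+1}$ are both nonzero. Then (1.8) gives

$$(-1)^{n_{a+1}-n_a}=\mathrm{sign}(\delta_a\delta_{a+1}\mathsf b_a\mathsf b_{a+1}).$$

Any two elements of $\mathbb Z/3$ are adjacent. So there is a sign $\epsilon_0$ such that

$$\mathrm{Or}(N^a_t)=\epsilon_0\,\mathrm{sign}(\delta_a\mathsf b_a)\qquad\text{whenever }\mathsf b_a\neq0.\tag{5.3}$$

Next, $I(N^a_t)=c_P|\mathsf b_a|$ with $c_P\geq0$ independent of $a$, as in [J1] and [J3]. To see this, note that $N^a_t$ is the Dehn filling of $P$ along the curve that is Poincaré dual to $d\theta_a/2\pi$. If $b_1(P)>1$, every filling has infinite first homology, and $c_P=0$. If $b_1(P)=1$, then $H_1(P;\mathbb Z)=\mathbb Z\oplus G$ with $G$ finite. In that case $I(N^a_t)$ is $|G|$ times the absolute value of the $\mathbb Z$-component of the curve, and this component is a fixed multiple of $\mathsf b_a$.

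With (5.3), this gives

$$\sum_a\mathrm{sign}(\delta_a)\,\mathrm{Or}(N^a_t)\,I(N^a_t)=\epsilon_0\,c_P\sum_a\mathsf b_a=0,$$

where each $N^a_t$ is taken on its own side of the wall. This is (1.9).

***Proof of Lemma 5.1***: By the first bullet of (1.4), each resolution can be replaced by the corresponding $M_\varepsilon$ with the flag $[S]$, and $N_t$ can be replaced by $N_0$. Note that $[S]=[-S]$: on an associative, $s$ can be rotated to $-s$ through $e\times s$, with $e$ a unit tangent field.

All of these submanifolds lie in $\mathcal Y=N_0\cup(\mathbb C^3\cap\{r\le2r_0\})$. Let $\Phi_\lambda$ be the flow of $S$. The map $(p,\lambda)\mapsto\Phi_\lambda(p)$ is injective for $p\in\mathcal Y$ and small $|\lambda|$. Call $\lambda$ the height.

Let $M$ be one version of $M_\varepsilon$. Let $M'$ be another version in the cone case, and let it be $N_0$ in the crossing case. The cycle $M'-M$ bounds a chain $\mathcal C_0$ in $\mathbb C^3\cap\{r\le2r_0\}$.

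Choose a small positive function $g$ on $M'$. In the crossing case, take it to be constant on each of the two sheets near $o$, with $g(o^+)>g(o^-)$. Then $M''=\{\Phi_{g(p)}(p):p\in M'\}$ is embedded and disjoint from $M$, and it is a small deformation of $M'$. The cycle $M''-M$ bounds

$$\mathcal C=\mathcal C_0+\{\Phi_\lambda(p):p\in M',\ 0\le\lambda\le g(p)\}.$$

The push-off of $M$ along $-S$ has negative height, so it misses $\mathcal C$. In the cone case, the push-off of $M''$ along $S$ also misses $\mathcal C$. In the crossing case, it meets $\mathcal C$ at exactly one point, where its $\Pi^-$ sheet crosses the cylinder over $\Pi^+$. This intersection is transverse because $\mathbb R^7=\Pi^-\oplus\Pi^+\oplus\mathbb Rv$. The third bullet of (1.4) now gives both claims. ∎

This completes the proofs of Theorems 1.1 and 1.2.

**e) The number $\kappa$ is generically nonzero**

The condition $\kappa\ne0$ is open. The next proposition shows that it is dense.

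**Proposition 5.2**: *In the crossing case, there is an exact 4-form $\alpha$, supported near $o$, with the following property. For small $\lambda$, the same $N_0$ satisfies the assumptions of the crossing case for the path $\psi_t+\lambda\alpha$, and $\kappa$ is a non-constant affine function of $\lambda$.*

***Proof of Proposition 5.2***: Define real coordinates on $\mathbb C^3$ by $z_j=x_j^-+e^{i\phi_j}x_j^+$. Set

$$\varsigma=|x^-|^2\,dx_1^+\wedge dx_2^+\wedge dx_3^+,\qquad\alpha=d(\chi\varsigma).$$

The form $\alpha$ vanishes at the points of $\Pi^+$, and it vanishes when three of its arguments are tangent to $\Pi^-$. So $N_0$ remains associative, and the structure on $T_oX$ is unchanged. Unobstructedness and (1.10) persist for small $\lambda$.

The derivative of $\kappa$ with respect to $\lambda$ is $-\int_K i_E\,d\varsigma$. Since $\mathcal L_E\varsigma=5\varsigma$, Stokes' theorem shows that this equals $-5\int_K\varsigma$; the boundary terms at radius $R$ are $O(R^{-1})$.

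On $K$ one has $x_j^+=p_j\,\mathrm{Im}(k_j)/\sin\phi_j$. By (2.2), the derivative of $\mathrm{Im}(k_1)$ is $A^{-1}\mathrm{Im}(k_2k_3)$. This is positive because $\arg(k_2k_3)\in(0,\pi)$. The same holds for $k_2$ and $k_3$. So $dx_1^+\wedge dx_2^+\wedge dx_3^+$ is nowhere zero on $K$, and $\int_K\varsigma\ne0$. ∎

Here is an example of a crossing. Let $X$ be the quotient of $\mathbb R^7$ by the lattice generated by $v$ and bases of $\Pi^\pm$. The two planes project to associative tori that meet once, and the kernel of $D$ consists of the constant fields on each.

Choose $f\ge0$ on the tori, supported away from $o$ and nonzero on each. Add to $\psi_\circ$ a small multiple of $d(f\,\mathrm{dist}^2\,\mathrm{vol})$, with the primitive cut off near the tori; here $\mathrm{dist}$ is the distance to the torus and $\mathrm{vol}$ is its volume form. This adds a multiple of $f$ to $D$, which makes it invertible.

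Let $\dot N$ be $v$ on one torus and zero on the other. Then $D\dot N$ is supported away from $o$, so it equals $-e_{N_0}(\dot\psi)$ for some exact form $\dot\psi$. The resulting path has $\gamma\ne0$, and Proposition 5.2 arranges that $\kappa\ne0$.

These forms are close to $\psi_\circ$, so the flat 3-form tames them in the sense of [J1]. By Theorem 1.2, the neck in this example has diameter of order $|t|^{1/2}$.
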